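\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{{\bf P}}
\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[On self-associated sets of points in $\PP^5$ and $\PP^6$]{On self-associated sets of points in $\PP^5$ and $\PP^6$: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrakiev proved that a general self-associated set of points in $\PP^5$ is a linear section of the Lagrangian Grassmannian $LG_+(5,10)\subset\PP^{15}$, uniquely up to $SO(10)$, and that a general such set in $\PP^6$ is a linear section of $G(2,6)\subset\PP^{14}$. His proofs rest on computer calculations of free resolutions. We prove both theorems by linear algebra and a moduli count. The same argument gives uniqueness in $\PP^6$, which R\'ios Ortiz recently obtained by deformation theory.
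\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\PP^n$ consist of $2n+2$ points in linearly general position. Any $2n+1$ of them impose independent conditions on quadrics, because a pair of hyperplanes can be passed through $2n$ of the points while avoiding the others. The sets for which the last point adds no new condition go back to Castelnuovo \cite{Cast} and Coble \cite{Coble}. Modern accounts are given by Dolgachev--Ortland \cite{DO} and Eisenbud--Popescu \cite{EP}.

\begin{definition}
The set $\Gamma$ is {\it self-associated (s.a.)} if it imposes exactly $2n+1$ conditions on quadrics.
\end{definition}

Up to projective equivalence, these are the sets given by the columns of a matrix $(I\mid P)$ with $P\in SO(n+1)$. Their moduli space $\mc A_n$ is irreducible of dimension $\binom{n+1}{2}$ (\cite[Ch.~III]{DO}, \cite[Cor.~8.4]{EP}).

The basic example is a general hyperplane section of a canonical curve of genus $n+2$. Mukai showed that general canonical curves of genus $7$ and $8$ are linear sections of $LG_+(5,10)$ and $G(2,6)$, respectively (\cite{Mu7}, \cite{Mu8}). Ranestad--Schreyer \cite{RS} proved an Artinian analogue of the first statement. Petrakiev \cite{Pet} proved the analogues of both statements for s.a.\ sets of points, settling in $\PP^5$ a conjecture of Eisenbud--Popescu \cite[Conj.~9.13]{EP}. In $\PP^5$ he also showed that the linear section is unique up to the group action. Uniqueness in $\PP^6$ was proved by R\'ios Ortiz \cite{RO}, who uses the Pinkham--Looijenga theory of graded deformations and relies on \cite{Pet} for existence. The paper \cite{RO} also treats $\PP^7$, where existence fails for dimension reasons.

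\bigskip

Our purpose is to give a short and elementary proof of existence and uniqueness in $\PP^5$ and $\PP^6$ (Theorems \ref{thm5} and \ref{thm6}).

Let $X$ be one of the two Grassmannians and $\Gamma$ a finite linear section. The quadrics through $\Gamma$ are identified with the quadrics through $X$, and each $p\in\Gamma$ singles out the subspace $M_p$ of those that are singular at $p$. The use of these subspaces for $LG_+(5,10)$ is due to Mukai \cite{Mu7}. Its adaptation to points, and the moduli count, are taken from \cite{Pet}.

The difficulty is to recover $X$ from $\Gamma$. In $\PP^5$, Petrakiev does so from the unique quadratic relation among the quadrics through $\Gamma$. In $\PP^6$, he works with the unique cubic singular along $\Gamma$ and with the syzygies of $\Gamma$. In both cases he needs the first infinitesimal neighborhood of $X$ to be arithmetically Cohen--Macaulay, which he checks with {\it Macaulay 2}.

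The new observation here is that {\it the position of $n+1$ of the subspaces $M_p$ is already enough}. The $n+1$ points that span a general section are just general points of $X$, so the problem no longer involves self-association. It is solved by an eigenvector argument in $\PP^5$, and in $\PP^6$ by the fact that five general lines in $\PP^4$ lie on no quadric. We use no computer, free resolution, Cohen--Macaulay property or deformation theory. Besides the standard description of the two Grassmannians and of $\mc A_n$, we quote only Bertini's theorem, the general position theorem, and Chow's theorem on automorphisms of Grassmannians.

\subsubsection*{Notation and conventions.}

The field $k$ is algebraically closed of characteristic $0$, and $\PP(S)$ is the space of lines in $S$. We use the same letter for a point and a vector representing it, and for a quadratic form and its bilinear form. A quadratic form $q$ is {\it singular} at $p$ if $q(p,\cdot)=0$. For $\Gamma\subset\PP(U)$, we write $I_2(\Gamma)$ for the space of quadratic forms on $U$ vanishing on $\Gamma$. Linear sections are taken scheme-theoretically.

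\section{Self-associated sets of points as linear sections}

\subsection{Reduction to $n+1$ general points}

In this subsection, $X\subset\PP(S)$ and the group $G$ acting on it are as in either row of the following table.
$$
\begin{array}{c|ccccc}
n & X\subset\PP(S) & d=\dim X & \deg X & G & \dim G\\
\hline
5 & LG_+(5,10)\subset\PP^{15} & 10 & 12 & SO(10) & 45\\
6 & G(2,6)\subset\PP^{14} & 8 & 14 & SL(6) & 35
\end{array}
$$
Thus $X$ is smooth, irreducible and nondegenerate, of codimension $n$ and degree $2n+2$. In each case we will write down a space $M$ of quadratic forms on $S$ vanishing on $X$, with $\dim M=\binom n2$. For $p\in X$, put
$$M_p=\{q\in M:\ q\text{ is singular at }p\}.$$

Let $\Xi$ be the set of $n$-planes $\Lambda\subset\PP(S)$ that meet $X$ transversally in $2n+2$ points, in linearly general position in $\Lambda$. By Bertini's theorem and the general position theorem \cite[Ch.~III, \S1]{ACGH}, it is a dense open subset of the Grassmannian of $n$-planes. So $\dim\Xi=(n+1)d$.

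\begin{lemma}\label{restrict}
Let $\Lambda\in\Xi$ and $\Gamma=X\cap\Lambda$. Then $\Gamma$ is self-associated, and restriction to $\Lambda$ is an isomorphism $M\to I_2(\Gamma)$. For $p\in\Gamma$, it carries $M_p$ onto the space of forms in $I_2(\Gamma)$ that are singular at $p$.
\end{lemma}

\begin{proof}
Write $\Lambda=\PP(U)$. For $p\in\Gamma$, let $T_p\subset S$ be the tangent space at $p$ to the cone over $X$. Transversality means that $T_p+U=S$. For $q\in M$, the linear form $q(p,\cdot)$ vanishes on $T_p$. Hence $q$ is singular at $p$ if and only if $q|_U$ is.

Suppose that $q|_U=0$. Then $q$ is singular at every point of $\Gamma$, so $q(U,\cdot)=0$. Fix $p\in\Gamma$. Any $t\in T_p$ is the velocity of a formal arc $p+\epsilon t+\cdots$ in the cone, and along this arc $0=q(p+\epsilon t+\cdots)=\epsilon^2q(t)+\cdots$. Thus $q$ vanishes on $T_p$, hence on $T_p+U=S$. So restriction is injective, and
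$$\binom n2=\dim M\le\dim I_2(\Gamma)\le\binom{n+2}{2}-(2n+1)=\binom n2 .$$
Equality holds throughout, which proves the lemma.
\end{proof}

\begin{definition}
A tuple $(p_1,\dots,p_{n+1})\in X^{n+1}$ is {\it rigid} if the following holds. Whenever $g\in GL(M)$ and $p_1',\dots,p_{n+1}'\in X$ satisfy $g(M_{p_i})=M_{p_i'}$ for all $i$, there is $\tau\in G$ with $\tau p_i=p_i'$ for all $i$.
\end{definition}

\begin{prop}\label{reduce}
Assume that a general tuple in $X^{n+1}$ is rigid. Then a general s.a.\ set of points in $\PP^n$ is projectively equivalent to $X\cap\Lambda$ for some $n$-plane $\Lambda$, and $\Lambda$ is unique up to the action of $G$.
\end{prop}

\begin{proof}
The tuples spanning a member of $\Xi$ form an open subset of the irreducible variety $X^{n+1}$, and this subset maps onto $\Xi$. Hence there is a dense open $\Xi^\circ\subset\Xi$, each of whose members is spanned by a rigid tuple.

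Let $\Lambda\in\Xi^\circ$ be spanned by the rigid tuple $(p_i)$, and let $\Gamma=X\cap\Lambda$. Suppose that $\Lambda'$ is an $n$-plane and that a projectivity $h:\Lambda\to\Lambda'$ carries $\Gamma$ onto $\Gamma'=X\cap\Lambda'$. Then $\Lambda'\in\Xi$. By Lemma \ref{restrict}, a linear lift of $h$ induces an isomorphism
$$g:\ M\cong I_2(\Gamma)\longrightarrow I_2(\Gamma')\cong M$$
with $g(M_p)=M_{h(p)}$ for all $p\in\Gamma$. By rigidity, some $\tau\in G$ takes each $p_i$ to $h(p_i)$. Therefore $\tau\Lambda=\Lambda'$, which proves uniqueness.

In particular, each fiber of the morphism
$$\sigma:\Xi^\circ\longrightarrow\mc A_n,\qquad\Lambda\longmapsto X\cap\Lambda,$$
lies in a single $G$-orbit. So the image of $\sigma$ has dimension at least $(n+1)d-\dim G$. This number is $60-45=15$ for $n=5$, and $56-35=21$ for $n=6$. In both cases it equals $\dim\mc A_n$. As $\mc A_n$ is irreducible, $\sigma(\Xi^\circ)$ contains a dense open subset of it.
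\end{proof}

\subsection{The case $\PP^5$}

We first recall the spinor embedding (\cite[Ch.~III]{Ch}, \cite[\S1]{Mu7}). Let $V$ be a $10$-dimensional space with a nondegenerate quadratic form $Q$. The {\it Lagrangians}, that is, the subspaces $W$ with $W=W^\perp$, form two families, which are exchanged by the isometries of determinant $-1$. Let $X=LG_+(5,10)$ be one of them. It is embedded in $\PP(S)$, where $S$ is a half-spin representation, and the point $p\in X$ corresponds to the Lagrangian
$$W_p=\{v\in V:\ v\cdot p=0\}.$$
Here the dot is Clifford multiplication. Multiplication by $v$ is a symmetric map $S\to S^*$, that is, a quadratic form $q_v$ on $S$. The forms $q_v$ vanish on $X$ and make up a $10$-dimensional space $M\cong V$. Since $q_v(p,\cdot)=v\cdot p$, we have
$$M_p=W_p.$$

\begin{theorem}[Petrakiev]\label{thm5}
A general s.a.\ set of $12$ points in $\PP^5$ is projectively equivalent to $LG_+(5,10)\cap\Lambda$ for a $5$-plane $\Lambda\subset\PP^{15}$. The plane $\Lambda$ is unique up to the action of $SO(10)$.
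\end{theorem}

The proof depends on one lemma.

\begin{lemma}\label{six}
Let $W_1,\dots,W_6\in X$ be general. Every quadratic form on $V$ that vanishes on all the $W_i$ is a multiple of $Q$.
\end{lemma}

\begin{proof}
The Lagrangians near a given one are the graphs of skew-symmetric $5\times5$ matrices, and a general such matrix has rank $4$. So for $i\ne j$ the intersection $W_i\cap W_j$ is spanned by one vector $v_{ij}=v_{ji}$. Moreover:
\begin{enumerate}
\item[(a)] for each $i$, the five vectors $v_{ij}$ span $W_i$;
\item[(b)] $Q(v_{ij},v_{lm})\ne0$ whenever $i,j,l,m$ are distinct.
\end{enumerate}
Indeed, these are open conditions on the irreducible variety $X^6$, so it is enough to satisfy them one at a time. For (a), the stabilizer of $W_i$ in $SO(V)$ induces all of $GL(W_i)$, so by moving $W_j$ we can make $W_i\cap W_j$ any line in $W_i$. For (b), the group $SO(V)$ is transitive on isotropic lines, and we can move the pair $(W_l,W_m)$ while keeping $(W_i,W_j)$ fixed.

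Write the given form as $Q(Av,w)$, with $A$ self-adjoint. The hypothesis says that $AW_i\subset W_i^\perp=W_i$. Hence $A$ preserves $W_i\cap W_j$, and $Av_{ij}=\lambda_{ij}v_{ij}$ for some scalars $\lambda_{ij}$. Eigenvectors of $A$ with different eigenvalues are orthogonal. So (b) gives $\lambda_{ij}=\lambda_{lm}$ for disjoint pairs $\{i,j\}$, $\{l,m\}$. Two overlapping pairs are both disjoint from some third pair, so all the $\lambda_{ij}$ have a common value $\lambda$.

By (a), $A=\lambda$ on every $W_i$. Finally, the $W_i$ span $V$, since $W_1+W_2$ is the hyperplane $v_{12}^\perp$, which does not contain $v_{34}$. Thus $A=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
By Proposition \ref{reduce}, it suffices to show that a general tuple $(W_1,\dots,W_6)$ is rigid. Let $g\in GL(V)$ take each $W_i$ to some $W_i'\in X$. The form $Q\circ g$ vanishes on the $W_i$, so it is a multiple of $Q$ by Lemma \ref{six}. Hence a scalar multiple $\tau$ of $g$ is an isometry. We have $\tau W_i=W_i'$, and $\tau\in SO(V)$ because $W_1$ and $W_1'$ belong to the same family.
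\end{proof}

\subsection{The case $\PP^6$}

Now let $\dim V=6$, $S=\wedge^2V$ and $X=G(2,V)$. A nonzero $x\in S$ lies on $X$ if and only if $x\wedge x=0$. Fix an isomorphism $\wedge^6V\cong k$. The Pl\"ucker quadrics
$$q_w(x)=w\wedge x\wedge x,\qquad w\in\wedge^2V,$$
make up a $15$-dimensional space $M\cong\wedge^2V$. Let $p\in X$ correspond to the $2$-dimensional subspace $E\subset V$. The form $q_w$ is singular at $p$ if and only if $w\wedge p=0$, so
$$M_p=E\wedge V.$$
This space determines $E$, as the set of $e\in V$ with $e\wedge V\subset M_p$. We will use Chow's theorem that every projective transformation of $\PP(\wedge^2V)$ preserving $X$ is induced by an element of $SL(V)$ (\cite{Chow}; see \cite[Thm.~10.19]{Ha}).

\begin{theorem}[Petrakiev; uniqueness by R\'ios Ortiz]\label{thm6}
A general s.a.\ set of $14$ points in $\PP^6$ is projectively equivalent to $G(2,6)\cap\Lambda$ for a $6$-plane $\Lambda\subset\PP^{14}$. The plane $\Lambda$ is unique up to the action of $SL(6)$.
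\end{theorem}

We need the following classical fact (see \cite{We}, and \cite{HH} for a broad generalization).

\begin{lemma}\label{five}
Five general lines in $\PP^4$ lie on no quadric.
\end{lemma}

\begin{proof}
The condition is open, so one example suffices. Take a basis $e_i$ indexed by $i\in{\bf Z}/5$, and the lines $\langle e_i,\,e_{i-1}+e_{i+1}\rangle$. If a symmetric matrix $(b_{ij})$ defines a quadric containing them, then
$$b_{ii}=0,\qquad b_{i-1,i+1}=0,\qquad b_{i-1,i}=-b_{i,i+1}$$
for all $i$. Since $5$ is odd, all entries vanish.
\end{proof}

The next lemma plays the role of Lemma \ref{six}.

\begin{lemma}\label{seven}
Let $E_1,\dots,E_7\in X$ be general, and put $M_i=E_i\wedge V$. If a cubic form $F$ on $\wedge^2V$ vanishes on all the $M_i$, then all its partial derivatives $\partial_sF$, $s\in\wedge^2V$, vanish on $X$.
\end{lemma}

\begin{proof}
Let $p_i$ be the Pl\"ucker vector of $E_i$. For general $E_1,\dots,E_7$ and each $i$, we have:
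\begin{enumerate}
\item[(a)] the six linear forms $s\mapsto s\wedge p_i\wedge p_j$, $j\neq i$, are independent;
\item[(b)] for general $e\in E_i$, no nonzero quadratic form on $V/ke$ vanishes on the images of five of the six subspaces $E_j$, $j\ne i$.
\end{enumerate}
Here (a) holds because the images of the six $p_j$ are general decomposable vectors in $\wedge^2(V/E_i)$, hence a basis. Statement (b) is Lemma \ref{five}, because the $E_j$ are general with respect to $e$. The condition on $e$ in (b) is open in $V\setminus\{0\}$, so taking $i=7$ we also get:
\begin{enumerate}
\item[(c)] for general $v\in V$, no nonzero quadratic form on $V/kv$ vanishes on the images of $E_1,\dots,E_5$.
\end{enumerate}

If $s\in M_j$, then $\partial_sF$ vanishes on $M_j$. Hence if $s\in M_i+M_j$, then $\partial_sF$ vanishes on $M_i\cap M_j$, which contains $e\wedge E_j$ for every $e\in E_i$.

Fix $i$. For $j\ne i$, the space $M_i+M_j=(E_i+E_j)\wedge V$ is the hyperplane $s\wedge p_i\wedge p_j=0$. By (a), $\wedge^2V$ is spanned by the vectors $s$ that lie on at least five of these six hyperplanes. For such an $s$ and general $e\in E_i$, the quadratic form $v\mapsto\partial_sF(e\wedge v)$ on $V/ke$ vanishes on five of the $E_j$. So it is zero, by (b). By continuity in $e$ and linearity in $s$, we conclude that
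$$\partial_sF(e\wedge v)=0\qquad\text{for all }s\in\wedge^2V,\quad e\in E_1\cup\dots\cup E_7,\quad v\in V.$$

Now fix any $s$ and a general $v$, and let $e$ vary. The quadratic form $e\mapsto\partial_sF(e\wedge v)$ on $V/kv$ vanishes on $E_1,\dots,E_5$. So it is zero, by (c). Thus $\partial_sF$ vanishes on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6}]
By Proposition \ref{reduce}, it suffices to show that a general tuple $(E_1,\dots,E_7)$ is rigid. Let $g\in GL(\wedge^2V)$ take each $E_i\wedge V$ to some $E_i'\wedge V$, with $E_i'\in X$. Elements of $E_i'\wedge V$ have rank at most $4$, so the cubic form
$$F(w)=g(w)\wedge g(w)\wedge g(w)$$
vanishes on every $E_i\wedge V$. Its partial derivatives are $\partial_sF(w)=3\,g(s)\wedge g(w)\wedge g(w)$. Lemma \ref{seven} therefore gives $g(w)\wedge g(w)=0$ for all $w\in X$. So $g(X)\subset X$, and equality holds since $X$ is irreducible and $g$ is invertible.

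By Chow's theorem, $g$ is a scalar multiple of $\wedge^2\tau$ for some $\tau\in SL(V)$. Then $\tau E_i\wedge V=E_i'\wedge V$, and hence $\tau E_i=E_i'$ for all $i$.
\end{proof}

As in \cite{Pet}, the two theorems have the following consequence.

\begin{cor}
For $n=5$ and $n=6$, a general s.a.\ set of points in $\PP^n$ is a hyperplane section of a smooth canonical curve in $\PP^{n+1}$.
\end{cor}

\begin{proof}
The map $\sigma$ is dominant, so we may take $\Lambda$ to be a hyperplane in a general $(n+1)$-plane. The latter meets $X$ in a smooth irreducible nondegenerate curve $C$ of degree $2n+2$. In both cases $K_X=\mc O_X(2-d)$, so $K_C=\mc O_C(1)$ by adjunction. Thus $C$ is a canonical curve of genus $n+2$.
\end{proof}

\end{document}
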